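# A short proof of the Premet–Topley induction theorem for multiplicity-free primitive ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Premet and Topley proved that, apart from seven exceptional orbits, a multiplicity-free primitive ideal attached to an induced nilpotent orbit is induced from a completely prime ideal attached to a rigid orbit. We give a short proof of the full theorem. In classical types it uses one commutator identity and one isotropic subspace. In exceptional types it restricts characters of the centraliser to subalgebras in which the nilpotent element is usually regular, so that a comparison of exponents replaces computations with component groups.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$ of characteristic $0$. The associated variety of a primitive ideal $I\subset U(\mathfrak g)$ is the closure of a nilpotent orbit $\mathcal O$. The *multiplicity* of $I$ is the length of $S(\mathfrak g)/\operatorname{gr}I$ at the generic point of $\overline{\mathcal O}$. The ideal is *multiplicity-free* if this length is $1$.

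**Theorem 1** ([PT, Theorem 5]). *Let $\mathfrak g$ be simple, and let $\mathcal O$ be an induced nilpotent orbit other than*

- *$C_3(a_1)$ in $F_4$, $A_3+A_1$ in $E_6$, $D_6(a_2)$ in $E_7$;*
- *$E_6(a_3)+A_1$, $D_6(a_2)$, $E_7(a_2)$, $E_7(a_5)$ in $E_8$.*

*Let $I$ be a multiplicity-free primitive ideal with associated variety $\overline{\mathcal O}$. Then there are a proper parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak n$, a rigid orbit $\mathcal O_0\subset\mathfrak l$ inducing $\mathcal O$, and a simple $\mathfrak p$-module $E$ with $\mathfrak nE=0$, such that*
$$I=\operatorname{Ann}_{U(\mathfrak g)}\big(U(\mathfrak g)\otimes_{U(\mathfrak p)}E\big).$$
*Moreover, $\operatorname{Ann}_{U(\mathfrak l)}E$ is completely prime and has associated variety $\overline{\mathcal O}_0$.*

### Previous work

Type $A$ is due to Mœglin [Mo]. In classical types, Matvieievskyi [Ma] gave a second proof of a formally weaker statement, using Losev's classification of quantizations of symplectic singularities and holomorphic quantizations. Goodwin, Topley and Westaway [GTW1] extended the classical case to all one-dimensional modules of finite $W$-algebras, building on [PT] and [To]. Their modular analogue [GTW2] also uses the centraliser calculations of [PT].

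I know of no proof of the full theorem other than the original one. Brown and Goodwin [BG] showed that the conclusion fails for the excluded orbits in $F_4$ and $E_6$.

### What is new

We keep the counting strategy of [PT]: a finite morphism to an affine space is surjective if its source has large enough dimension. Almost all the work in [PT] goes into the count, and we replace each part of that work.

1. **Classical types.** We do not determine the derived algebra of the centraliser or develop the combinatorics of admissible sequences and sheets [PT, §§2–4]. A spanning set for the abelianisation and two explicit inductions suffice (§3).
2. **Exceptional types.** Premet and Topley compute the action of explicit generators of component groups on root vectors, using the Lawther–Testerman tables. We replace this by a restriction lemma, one table and two short additional arguments (§4).
3. **Invariance.** Premet and Topley inspect Losev's construction of induction to see that it is equivariant. We instead compare two Hilbert functions (Lemma 4).

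The proof also yields Theorems 1 and 2 of [PT] (§5).

No result of [PT] is assumed. We use the general $W$-algebra theorems (W1)–(W4) below and the tables in [dG], [dGE] and [Fu], all of which are also inputs to the original proof. In particular, our proof is not case-free, and it retains the computer calculations of [dG], [dGE] and [GRU]. The only additional tables are the classical lists of maximal rank subalgebras meeting a given orbit [Dy, So]. Standard facts on nilpotent orbits are in [CM].

## 2. Reduction to a dimension count

Let $\mathfrak g=\operatorname{Lie}G$ be reductive, and let $e\in\mathcal O$ lie in an $\mathfrak{sl}_2$-triple $(e,h,f)$. Let $C\subset G$ be the centraliser of the triple. It is a reductive group, possibly disconnected. The eigenvalues of $\operatorname{ad}h$ give a grading $\mathfrak g_e=\bigoplus_{k\ge0}\mathfrak g_e(k)$. Put
$$X=X(\mathfrak g,e)=\big(\mathfrak g_e/[\mathfrak g_e,\mathfrak g_e]\big)^*.$$
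An element of $X$ has *weight* $k$ if it vanishes on $\mathfrak g_e(j)$ for all $j\ne k$.

### Induction data

A *datum* for $\mathcal O$ is a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak n$ together with a nilpotent orbit $\mathcal O_0\subset\mathfrak l$ such that $\mathcal O\cap(\mathcal O_0+\mathfrak n)$ is dense in $\mathcal O_0+\mathfrak n$. We allow $\mathfrak p=\mathfrak g$, and write $e_0$ for an element of $\mathcal O_0$. We use two consequences of [LS].

- If $e\in\mathcal O_0+\mathfrak n$, then $(\mathfrak p,\mathcal O_0)$ is a datum for $\mathcal O$ exactly when $\dim\mathfrak g_e=\dim\mathfrak l_{e_0}$.
- In that case the proper map $G\times^P(\overline{\mathcal O}_0+\mathfrak n)\to\overline{\mathcal O}$ has degree $[G_e:G_e\cap P]$.

A datum is *birational* if this degree is $1$, and *rigid* if $\mathcal O_0$ is rigid. Data can be composed, and degrees multiply. In particular, every datum refines to a rigid one without decreasing the dimension of the centre $\mathfrak z(\mathfrak l)$.

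Call $\mathcal O$ **tight** if it has a datum with $\dim\mathfrak z(\mathfrak l)\ge\dim X$. Zero orbits are tight, and so are products of tight orbits. Sections 3 and 4 prove the following statement, which does not involve enveloping algebras.

**Proposition 2.** *Let $\mathcal O$ be as in Theorem 1, or any nilpotent orbit in a classical Lie algebra. Then at least one of the following holds.*

*(a) $\mathcal O$ is tight.*

*(b) $\mathcal O$ has a birational datum $(\mathfrak p,\mathcal O_0)$ with $\mathcal O_0$ tight in $\mathfrak l$ and $\dim\mathfrak z(\mathfrak l)\ge\dim X^C$.*

### Facts on finite $W$-algebras

Let $\mathcal E=\mathcal E(\mathfrak g,e)$ be the variety of one-dimensional representations of the finite $W$-algebra $U(\mathfrak g,e)$. The group $C$ acts on both. We have $\mathcal E(\mathfrak g,e)=\mathfrak z(\mathfrak g)^*\times\mathcal E([\mathfrak g,\mathfrak g],e)$, with trivial action on the first factor.

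For an ideal $I_0\subset U(\mathfrak l)$, let $\operatorname{Ind}I_0$ be the largest two-sided ideal contained in $U(\mathfrak g)(\mathfrak n+I_0)$. It is the annihilator of $U(\mathfrak g)\otimes_{U(\mathfrak p)}E$ for any $\mathfrak l$-module $E$ with annihilator $I_0$ [Di, 5.1.7]. Hence induction of ideals is transitive.

**(W1)** ([P1, Theorem 4.6], [P2, §2].) There is a $C$-equivariant linear map $\Theta:\mathfrak g_e\to U(\mathfrak g,e)$ whose image generates the algebra. For $x\in\mathfrak g_e(i)$ and $y\in\mathfrak g_e(j)$, the element $[\Theta x,\Theta y]-\Theta[x,y]$ is a polynomial in elements of $\Theta(\mathfrak g_e(k))$ with $k<i+j$.

**(W2)** ([P2], [L1], [L2].) Skryabin's equivalence attaches to each $\eta\in\mathcal E$ a completely prime primitive ideal $I_\eta$ with associated variety $\overline{\mathcal O}$. Its multiplicity is the cardinality of the orbit $C\eta$. Every multiplicity-free primitive ideal with this associated variety is some $I_\eta$.

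**(W3)** ([L3, Corollary 6.4.2 and Theorem 6.5.2].) Each datum gives a finite morphism $\rho:\mathcal E(\mathfrak l,e_0)\to\mathcal E(\mathfrak g,e)$ with $I_{\rho(\eta)}=\operatorname{Ind}I_\eta$.

**(W4)** ([L1], [GRU].) If $\mathfrak g$ has no factor of type $E_8$, then $\mathcal E\neq\emptyset$.

**Lemma 3.** *There is a $C$-equivariant surjection from $\Bbbk[X]$ onto the largest commutative quotient $U(\mathfrak g,e)^{\rm ab}$. Thus $\mathcal E$ is a closed $C$-stable subvariety of $X$.*

*Proof.* Let $M$ be a graded $C$-stable complement to $[\mathfrak g_e,\mathfrak g_e]$ in $\mathfrak g_e$, so that $S(M)=\Bbbk[X]$. For homogeneous $x,y$, (W1) says that the image of $\Theta[x,y]$ in $U(\mathfrak g,e)^{\rm ab}$ is a polynomial in generators of smaller weight. By induction on the weight, $\Theta(M)$ generates $U(\mathfrak g,e)^{\rm ab}$. ∎

Write $C_0$ for the analogue of $C$ for $(\mathfrak l,e_0)$. The next proof uses the standard realisation of induced ideals on $G/P$, in the spirit of [BB].

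**Lemma 4.** *For a birational datum, $\rho$ maps $\mathcal E(\mathfrak l,e_0)^{C_0}$ into $\mathcal E^C$.*

*Proof.* Let $\eta$ be $C_0$-fixed, and put $I_0=I_\eta$, $I=\operatorname{Ind}I_0$ and $J=U(\mathfrak g)(\mathfrak n+I_0)$. By (W2) and (W3), it suffices to show that $I$ has multiplicity at most $1$.

Let $N_m$ be the $m$-th PBW piece of the $P$-module $N=U(\mathfrak g)/J$. A left ideal is two-sided exactly when it is $G$-stable, so $I=\bigcap_{g\in G}gJ$. Hence
$$u\longmapsto\big(g\mapsto g^{-1}u+J\big)$$
embeds the $m$-th PBW piece of $U(\mathfrak g)/I$ in the space of sections of the vector bundle $G\times^PN_m$.

By the PBW theorem, $\operatorname{gr}N=\Bbbk[Z\times\mathfrak n]$, where $Z=\operatorname{Spec}(S(\mathfrak l)/\operatorname{gr}I_0)$. Put $Y=G\times^P(Z\times\mathfrak n)$. Taking sections is left exact, so
$$\dim\big(S(\mathfrak g)/\operatorname{gr}I\big)_{\le m}\le\dim\Bbbk[Y]_{\le m}\qquad\text{for all }m.$$

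The map $Y\to\mathfrak g$ is proper, so $\Bbbk[Y]$ is a finite graded $S(\mathfrak g)$-module supported on $\overline{\mathcal O}$. Since $I_0$ is multiplicity-free, $Y$ is irreducible and generically reduced. Since the datum is birational, $\Bbbk[Y]$ therefore has length $1$ at the generic point of $\overline{\mathcal O}$. Comparing leading coefficients of Hilbert polynomials proves the lemma. ∎

### Proof of Theorem 1 from Proposition 2

**Case (a).** Choose a rigid datum with $\dim\mathfrak z(\mathfrak l)\ge\dim X$. The algebra $\mathfrak l$ has no factor $E_8$, because $\mathcal O$ is induced. By (W4), $\mathcal E(\mathfrak l,e_0)$ is nonempty, so its dimension is at least $\dim\mathfrak z(\mathfrak l)$. Its image under the finite morphism $\rho$ is a closed subset of $X$ of the same dimension. Therefore
$$\rho\big(\mathcal E(\mathfrak l,e_0)\big)=\mathcal E=X.\tag{1}$$
In particular $\mathcal E$ has a $C$-fixed point, namely $0$. This argument applies equally to any tight orbit in a reductive algebra with no factor $E_8$.

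**Case (b).** By the previous paragraph applied to $\mathcal O_0$, the closed set $\mathcal E(\mathfrak l,e_0)^{C_0}$ is nonempty. Its dimension is thus at least $\dim\mathfrak z(\mathfrak l)\ge\dim X^C$. Lemma 4 and the same dimension argument give
$$\rho\big(\mathcal E(\mathfrak l,e_0)^{C_0}\big)=\mathcal E^C=X^C.\tag{2}$$

By (W2), $I=I_\eta$ for some $\eta\in\mathcal E^C$. In case (a), apply (1). In case (b), apply (2), then apply (1) to $\mathcal O_0$, and compose the two data. Either way, (W3) gives $I=\operatorname{Ind}I_{\eta_0}$ for a rigid datum $(\mathfrak p,\mathcal O_0)$ and some $\eta_0\in\mathcal E(\mathfrak l,e_0)$.

The parabolic is proper because $\mathcal O$ is not rigid. By (W2), $I_{\eta_0}$ is completely prime and primitive, with associated variety $\overline{\mathcal O}_0$. Take for $E$ any simple $\mathfrak l$-module with this annihilator. ∎

## 3. Classical types

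Decompose the natural module as $V=V_1\oplus\dots\oplus V_n$, with the $V_i$ irreducible for the triple and of dimensions $\lambda_1\ge\dots\ge\lambda_n$. Let $w_i\in V_i$ be a lowest weight vector, and let $p_i$ be the projection onto $V_i$. Put $p_{n+1}=0$, $\lambda_{n+1}=0$ and $\delta_i=\lambda_i-\lambda_{i+1}$.

Let $A$ be the centraliser of $e$ in $\operatorname{End}V$, and put $A_{ji}=p_jAp_i$. As a $\Bbbk[e]$-module, $A_{ji}$ is generated by
$$x_{ji}:w_i\longmapsto e^{\max(0,\lambda_j-\lambda_i)}w_j.$$
Directly from the definition,
$$[e^{k-\delta_i}x_{i,i+1},\,x_{i+1,i}]=e^k(p_i-p_{i+1})\qquad(i<n,\ k\ge\delta_i),\tag{3}$$
$$x_{jl}x_{li}=x_{ji}\qquad(\lambda_i\ge\lambda_l\ge\lambda_j).\tag{4}$$

### Type $A$

For $\mathfrak{gl}(V)$ we have $\mathfrak g_e=A$. If $i\ne j$, then $A_{ji}=[p_j,A_{ji}]$. By (3), the abelianisation is therefore spanned by the elements $e^k(p_i-p_{i+1})$ with $0\le k<\delta_i$. So $\dim X\le\lambda_1$.

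The orbit $\mathcal O$ is induced from zero in a Levi subalgebra with $\lambda_1$ blocks, so it is tight. For $\mathfrak{sl}(V)$, both dimensions drop by one.

### Orthogonal and symplectic types: the upper bound

Let $G=SO(V)$ or $Sp(V)$, with $\dim V$ arbitrary. Call $i$ *self-dual* if $\lambda_i$ is odd in the orthogonal case, or even in the symplectic case. The multiplicity spaces of the triple carry symmetric forms for these sizes and alternating forms for the others.

Choose orthonormal and symplectic bases of the multiplicity spaces. Then $V$ is an orthogonal sum of

- the self-dual blocks $V_i$, for which we put $i'=i$;
- pairs $V_i\oplus V_{i'}\cong\Bbbk^2\otimes V_i$, with an alternating form on $\Bbbk^2$.

Let $*$ denote the adjoint and put $\bar x=x-x^*$. Then $e^*=-e$, $p_i^*=p_{i'}$ and $\mathfrak g_e=\bar A$.

Put $s=s(\lambda)=\sum_i\lfloor\delta_i/2\rfloor$. Let $\Delta=\Delta(\lambda)$ be the set of $i<n$ such that $i$ and $i+1$ are self-dual and no third index $l$ satisfies $\lambda_i\ge\lambda_l\ge\lambda_{i+1}$. These invariants are taken from [PT].

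**Lemma 5.** *The space $\mathfrak g_e/[\mathfrak g_e,\mathfrak g_e]$ is spanned by the images of*

- *$\overline{e^k(p_i-p_{i+1})}$ for odd $k<\delta_i$, of weight $2k$;*
- *$\overline{x_{i+1,i}}$ for $i\in\Delta$, of weight $\delta_i$.*

*Hence $\dim X\le s+|\Delta|$. Moreover $\dim X^C\le s$, unless $V$ is orthogonal, $\Delta=\{i\}$, and $i,i+1$ are the only self-dual indices.*

*Proof.* Call $x\in A$ *null* if $\bar x\in[\mathfrak g_e,\mathfrak g_e]$. The identity
$$\overline{[\bar y,x]}=[\bar y,\bar x]$$
shows that every $[\bar y,x]$ is null. We go through the spaces $\overline{A_{ji}}$, which span $\mathfrak g_e$.

*Suppose $j\notin\{i,i'\}$, and let $x\in A_{ji}$.* If $j\ne j'$, then $x=[\bar p_j,x]$. If $i\ne i'$, then $x=-[\bar p_i,x]$. So we may assume that $i$ and $j$ are self-dual. Then $\overline{A_{ji}}=\overline{A_{ij}}$, so we may also assume $i<j$.

The element $2ex=[\overline{ep_j},x]$ is null, so only $x_{ji}$ remains. If a third index $l$ satisfies $\lambda_i\ge\lambda_l\ge\lambda_j$, then $x_{ji}=[\overline{x_{jl}},x_{li}]$ by (4). Otherwise $j=i+1$ and $i\in\Delta$.

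*Suppose $j\in\{i,i'\}$.* The part of $\mathfrak g_e$ supported on a self-dual block is $e\Bbbk[e^2]p_i$. The part supported on a pair is
$$(\mathfrak{sl}_2\otimes\Bbbk[e^2])\oplus(1\otimes e\Bbbk[e^2]),$$
and its first summand is perfect. So only the elements $\overline{e^kp_i}$ with $k$ odd remain. They have the same span as the elements $\overline{e^k(p_i-p_{i+1})}$ with $k$ odd.

Let $k\ge\delta_i$ be odd. If $i=n$ or $i'=i+1$, the last element is zero. Otherwise both products of $x_{i+1,i}^*$ with $x_{i,i+1}$ vanish. We may then replace $x_{i+1,i}$ by $\overline{x_{i+1,i}}$ in (3), so $e^k(p_i-p_{i+1})$ is null. This proves the spanning statement.

Finally, let $i\in\Delta$. The isometry $g_i=1-2p_i$ centralises the triple and negates $\overline{x_{i+1,i}}$. In the symplectic case $g_i\in C$. In the orthogonal case, if there is a third self-dual index $l$, then $g_ig_l$ lies in $C$ and has the same effect. In either case every element of $X^C$ vanishes on $\overline{x_{i+1,i}}$. ∎

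### Two inductions

We use the two moves of Kempken and Spaltenstein (see [Ke]). Each produces a partition $\mu$ from $\lambda$.

- **Move 1 at $i$**, allowed if $\delta_i\ge2$: subtract $2$ from $\lambda_1,\dots,\lambda_i$.
- **Move 2 at $i$**, allowed if $i\in\Delta$ and $\delta_i=0$: subtract $2$ from $\lambda_1,\dots,\lambda_{i-1}$, and $1$ from $\lambda_i$ and $\lambda_{i+1}$.

**Lemma 6.** *Each move gives a datum for $\mathcal O$ with $\mathfrak l=\mathfrak{gl}_i\times\mathfrak g'$ and $\mathcal O_0=0\times\mathcal O_\mu$, where $\mathfrak g'$ is orthogonal or symplectic like $\mathfrak g$. For Move 1 the datum is birational.*

*Proof.* For Move 2, first choose a new splitting of $V_i\oplus V_{i+1}$ into two isotropic irreducible summands. In both cases put
$$F=\ker e\cap(V_1\oplus\dots\oplus V_i).$$
This is an isotropic subspace of dimension $i$, and $e$ acts on $F^\perp/F$ with Jordan type $\mu$. So $e\in\mathcal O_0+\mathfrak n$ for the stabiliser $P$ of $F$.

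Recall that
$$2\dim\mathfrak g_e=\sum(\text{column heights of }\lambda)^2\mp\#\{\text{odd parts}\},$$
with the minus sign in the orthogonal case. Move 1 deletes two columns of height $i$ and preserves the second term. Move 2 deletes columns of heights $i-1$ and $i+1$, and raises the signed second term by $2$. Either way the dimension drops by $i^2$. Hence $\dim\mathfrak g_e=\dim\mathfrak l_{e_0}$, and we have a datum.

For Move 1 we have $F=\ker e\cap\operatorname{im}e^{\lambda_i-1}$, so $G_e\subset P$. ∎

Move 1 at $i$ lowers $\delta_i$ by $2$, and changes no other gap and no parity. Move 2 at $i$ changes only the gaps $\delta_{i\pm1}$ and the parities of parts $i$ and $i+1$.

**Lemma 7.** *If all $\delta_i\le1$, then $\mathcal O$ is tight.*

*Proof.* Here $s=0$. For $i\in\Delta$ we have $\delta_i=0$, and the neighbouring indices $i-1$ and $i+2$, when they exist, are not self-dual. Distinct elements of $\Delta$ therefore differ by at least $3$, so Move 2 can be made at all of them in succession. This gives a datum with $\dim\mathfrak z(\mathfrak l)\ge|\Delta|\ge\dim X$. ∎

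*Proof of Proposition 2 in types $B,C,D$.* Make Move 1 as often as possible, that is, $s$ times. The result is a birational datum with $\dim\mathfrak z(\mathfrak l)\ge s$, whose orbit $0\times\mathcal O_\mu$ is tight by Lemma 7. So (b) holds, except possibly in the exceptional case of Lemma 5.

In that case $\dim X\le s+1$. The parts $\mu_i$ and $\mu_{i+1}$ are equal and are the only odd parts of $\mu$, so Move 2 at $i$ is available. It gives a datum with $\dim\mathfrak z(\mathfrak l)\ge s+1$, and (a) holds. ∎

## 4. Exceptional types

If $\mathcal O$ is as in Theorem 1 and lies in a unique sheet, then $\dim X$ equals the rank of that sheet [dG, Proposition 1]. The rank is $\dim\mathfrak z(\mathfrak l)$ for a rigid datum, so $\mathcal O$ is tight.

By [dGE], there remain the thirty orbits in the table below. We prove (b) for each of them.

### The birational data

Twenty-six of these orbits are even. For them take $\mathfrak p=\bigoplus_{k\ge0}\mathfrak g(k)$ and $\mathcal O_0=0$. This datum is birational because $G_e\subset P$. The number $d=\dim\mathfrak z(\mathfrak l)$ is the number of $2$'s in the weighted Dynkin diagram.

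For the other four, Fu gives the following birational data [Fu, §§3.3, 3.4 and proof of Proposition 4.4]. The third is the composite of the first with Fu's datum $(E_7,A_3+A_2)$.

| $\mathfrak g$ | $\mathcal O$ | $[\mathfrak l,\mathfrak l]$ | $\mathcal O_0$ | $d$ |
|---|---|---|---|---|
| $E_7$ | $A_3+A_2$ | $D_5+A_1$ | $[2^2,1^6]\times0$ | 1 |
| $E_8$ | $A_3+A_2$ | $D_7$ | $[2^2,1^{10}]$ | 1 |
| $E_8$ | $E_7(a_4)$ | $D_5+A_1$ | $[2^2,1^6]\times0$ | 2 |
| $E_8$ | $D_7(a_2)$ | $2A_3$ | $0$ | 2 |

Each $\mathcal O_0$ is tight, being zero or covered by Lemma 7. It remains to prove that $\dim X^C\le d$.

### Restricting invariant characters

**Lemma 8.** *(i) If a subalgebra $\mathfrak m$ contains the fixed algebra $\mathfrak g^C$, then restriction $X^C\to X(\mathfrak m,e)$ is injective and preserves weights.*

*(ii) Every reductive subalgebra of maximal rank that contains the triple contains $\mathfrak g^C$.*

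*(iii) If the Weyl group contains $-1$, then $0$ is not a weight of $X^C$.*

*Proof.* (i) Since $C$ is reductive, a $C$-invariant linear form on $\mathfrak g_e$ is determined by its restriction to $\mathfrak g_e^C$, and $\mathfrak g_e^C\subset\mathfrak m_e$.

(ii) By the Borel–de Siebenthal theorem, such a subalgebra is the fixed algebra of a subgroup of a maximal torus. That subgroup fixes the triple, so it lies in $C$.

(iii) Let $z\in\mathfrak g_e(0)^C$. It is central in $\operatorname{Lie}C$, hence semisimple, so some Cartan subalgebra contains $z$ and $h$. Compose an element of $G$ acting as $-1$ on this Cartan subalgebra with the Weyl element of the triple. The result $g$ fixes $h$ and negates $z$.

Now $g$ carries our triple to another triple in $\mathfrak g_z$ with the same $h$. By Malcev's theorem, $lg\in C$ for some $l\in G_z$. Thus $z=lgz=-z$, and $\mathfrak g_e(0)^C=0$. ∎

Consequently the weights of $X^C$ lie in the intersection, as multisets, of the weights of $X$ and of $X(\mathfrak m,e)$.

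Weight $0$ does not occur in $X^C$ for any of our thirty orbits. Outside $E_6$ this is part (iii). In $E_6$ only $D_4(a_1)$ has weight $0$ in $X$. There $e$ is regular in the maximal rank subalgebra $3A_2$, so parts (i) and (ii) exclude it.

The weights of $X$ in the table are taken from [dG], and superscripts denote multiplicities. The fifth column gives the type of $[\mathfrak m,\mathfrak m]$. The element $e$ is regular there unless a partition or a Bala–Carter label is shown. A dash means $\mathfrak m=\mathfrak g$.

| $\mathfrak g$ | $\mathcal O$ | $d$ | weights of $X$ | $\mathfrak m$ | common positive weights |
|---|---|---|---|---|---|
| $G_2$ | $G_2(a_1)$ | 1 | $2^3$ | $A_2$ | $2$ |
| $F_4$ | $F_4(a_3)$ | 1 | $2^6$ | $A_2\subset D_4$ | $2$ |
| $F_4$ | $F_4(a_2)$ | 2 | $2^3$ | $C_3+A_1$ | $2^2$ |
| $F_4$ | $F_4(a_1)$ | 3 | $2,4,6,10$ | $B_4$ | $2,6,10$ |
| $E_6$ | $D_4(a_1)$ | 1 | $0^2,2^3$ | $A_2\subset D_4$ | $2$ |
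| $E_6$ | $E_6(a_3)$ | 3 | $2^3,4^2$ | $A_5+A_1$ | $2^2,4$ |
| $E_7,E_8$ | $D_4(a_1)$ | 1 | $2^3$ | $A_2\subset D_4$ | $2$ |
| $E_7,E_8$ | $A_3+A_2$ | 1 | $0,2$ | – | $2$ |
| $E_7,E_8$ | $E_6(a_3)$ | 2 | $2^3$ | $A_5+A_1$ | $2^2$ |
| $E_7$ | $A_4$ | 2 | $0,2,6$ | – | $2,6$ |
| $E_7$ | $E_7(a_5)$ | 2 | $2^6$ | $A_5+A_2$ | $2^2$ |
| $E_7$ | $E_7(a_4)$ | 3 | $2^4$ | $D_6[9,3]+A_1$ | $2^3$ |
| $E_7$ | $E_6(a_1)$ | 3 | $0,2,4,6,10$ | $C_4\subset A_7$ | $2,6,10$ |
| $E_7$ | $E_7(a_3)$ | 4 | $2^2,4,6,8,10$ | $D_6+A_1$ | $2^2,6,10$ |
| $E_8$ | $E_8(a_7)$ | 1 | $2^{10}$ | $A_4\subset2A_4$ | $2$ |
| $E_8$ | $E_7(a_4)$ | 2 | $2^3$ | $D_6[9,3]+A_1$ | $2^3$ (†) |
| $E_8$ | $E_6(a_1)$ | 3 | $2,4,6,10$ | $C_4\subset A_7$ | $2,6,10$ |
| $E_8$ | $D_5+A_2$ | 2 | $0,2^2$ | – | $2^2$ |
| $E_8$ | $D_7(a_2)$ | 2 | $0,2,6$ | – | $2,6$ |
| $E_8$ | $E_8(b_6)$ | 2 | $2^4,4$ | $E_6(a_1)+A_2$ and $D_8[9,7]$ | $2^2$ |
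| $E_8$ | $D_7(a_1)$ | 3 | $0,2^2,6$ | – | $2^2,6$ |
| $E_8$ | $E_8(a_6)$ | 2 | $2^3,6^3$ | $A_8$ | $2,6$ |
| $E_8$ | $E_8(b_5)$ | 3 | $2^4,6^2,10$ | $E_6+A_2$ | $2^2,10$ |
| $E_8$ | $E_8(a_5)$ | 3 | $2^3,10^2$ | $D_8[13,3]$ | $2^2,10^2$ (†) |
| $E_8$ | $E_8(b_4)$ | 4 | $2^2,4,6,10$ | $E_7(a_1)+A_1$ | $2^2,6,10$ |
| $E_8$ | $E_8(a_4)$ | 4 | $2,4,6,8,10,14$ | $D_8$ | $2,6,10,14$ |
| $E_8$ | $E_8(a_3)$ | 5 | $2^2,8,10,14,16,22$ | $E_7+A_1$ | $2^2,10,14,22$ |

**The subalgebras.** An entry without an inclusion sign denotes a reductive subalgebra of maximal rank, and so does the right side of each inclusion. That $\mathcal O$ meets it in the stated orbit is recorded in [Dy] and [So]. When $\mathcal O$ is named after an exceptional Levi subalgebra, we take $\mathfrak m$ inside that Levi subalgebra. The $D_4$ is generated by long roots, and $e$ has type $[5,3]$ in it.

Lemma 8(ii) applies to all these subalgebras. For the three inclusions, $\mathfrak m$ is the smaller algebra, and we must check that it still contains $\mathfrak g^C$.

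- **$A_2\subset D_4$.** The adjoint representation embeds $\mathfrak{sl}_3$ in $\mathfrak{so}_8$ as the fixed algebra of an automorphism of order $3$. Its regular nilpotent has type $[5,3]$, so we may take the triple in $\mathfrak{sl}_3$. All automorphisms of $D_4$ are induced by $F_4$, hence also by $E_6$, $E_7$ and $E_8$. So this automorphism is induced by an element of $C$.
- **$C_4\subset A_7$.** The element $-1$ of the Weyl group induces an outer automorphism of $\mathfrak{sl}_8$, so $G$ induces all its automorphisms. Take the regular triple in $\mathfrak{sp}_8$. Then the involution fixing $\mathfrak{sp}_8$ is induced by an element of $C$.
- **$A_4\subset2A_4$.** All $A_4$ subsystems of $E_8$ are conjugate, and the two factors are orthogonal complements of each other. So some element of $G$ swaps them. After correction by an inner automorphism of $2A_4$, it fixes the regular triple. Its fixed algebra in $2A_4$ lies in a diagonal $A_4$.

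**The last column.** The centre of $\mathfrak m$ contributes only weight $0$. A simple factor in which $e$ is regular contributes twice its exponents, by Kostant's theorem. For the other factors, Lemma 5 and [dG] show that the weights lie in the following multisets:
$$D_6[9,3]:\ 2^2,6^2,10;\qquad D_8[9,7]:\ 2^3,6,10;\qquad D_8[13,3]:\ 2^2,6,10^2,14,18;$$
$$E_6(a_1):\ 2,4,6,8,10;\qquad E_7(a_1):\ 2,6,10^2,14,18.$$
Intersecting gives the last column. For $E_8(b_6)$ we intersect with both lists.

The last column has exactly $d$ entries in every row except the two marked (†). In each of those we must remove one more weight.

### The orbit $E_7(a_4)$ in $E_8$

Here $\mathfrak m_e(2)$ has dimension $3$. It is spanned by the two Jordan blocks of $e$ in $D_6$ and the component of $e$ in $A_1$. So the space of $C$-invariant linear forms on $\mathfrak g_e(2)$ has dimension at most $3$. It contains $X^C$ and the form $\kappa(f,\cdot)$, where $\kappa$ is the Killing form.

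By $\mathfrak{sl}_2$-theory, the pairing $\kappa(f,[x,y])$ on $\mathfrak g_e(1)$ is nondegenerate. The weighted Dynkin diagram gives
$$\dim\mathfrak g_e(1)=\dim\mathfrak g(1)-\dim\mathfrak g(3)=16-14\neq0.$$
Hence $\kappa(f,\cdot)$ does not vanish on $[\mathfrak g_e,\mathfrak g_e]$, and $\dim X^C\le2$.

### The orbit $E_8(a_5)$

Write $\mathfrak g=\mathfrak m\oplus\mathfrak q$, where $\mathfrak m=\mathfrak{so}_{16}$ and $\mathfrak q$ is a half-spin module. The involution that fixes $\mathfrak m$ and negates $\mathfrak q$ lies in $C$. It therefore suffices to show that $\mathfrak q_e(10)$ is not contained in
$$[\mathfrak g_e,\mathfrak g_e]\cap\mathfrak q=[\mathfrak m_e,\mathfrak q_e],$$
for then $C$ acts nontrivially on the two-dimensional weight $10$ part of $X$.

The element $e$ has type $[13,3]$. In weights below $10$, the algebra $\mathfrak m_e$ is spanned by the commuting matrices $e$, $a=ep_2$ and $b=e^3$, of weights $2$, $2$ and $6$.

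The eigenvalues of $h$ on $\mathfrak q$ are the sums $\pm6\pm5\pm4\pm3\pm2\pm1\pm1$. The values $0,2,\dots,12$ occur $10,10,9,8,8,7,5$ times. Hence
$$\dim\mathfrak q_e(k)=0,1,1,0,1,2\qquad\text{for }k=0,2,4,6,8,10.$$

Since $4$ is not a weight of $X$, we have $\mathfrak q_e(4)=[a,\mathfrak q_e(2)]$. Therefore
$$[b,\mathfrak q_e(4)]=[a,[b,\mathfrak q_e(2)]]\subset[a,\mathfrak q_e(8)].$$
So the weight $10$ part of $[\mathfrak m_e,\mathfrak q_e]$ is $[a,\mathfrak q_e(8)]$, which has dimension at most $1$. As $\dim\mathfrak q_e(10)=2$, we get $\dim X^C\le3$.

This completes the proofs of Proposition 2 and Theorem 1. ∎

## 5. The polynomiality theorems

Let $\Gamma=C/C^\circ$, and let $U(\mathfrak g,e)^{\rm ab}_\Gamma$ be the quotient of $U(\mathfrak g,e)^{\rm ab}$ by the ideal generated by all $\phi-c\phi$ with $c\in C$.

**Corollary 9** ([PT, Theorems 2 and 4(iii)]). *For every orbit in Proposition 2, $U(\mathfrak g,e)^{\rm ab}_\Gamma$ is a polynomial algebra in $\dim X^C$ variables.*

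*Proof.* By Lemma 3 it is a quotient of $\Bbbk[X^C]$. By (1) or (2), its maximal spectrum is all of $X^C$. ∎

Let $r(e)$ be the largest rank of a sheet containing $e$. By [Bo], these sheets correspond to the conjugacy classes of pairs $(\mathfrak l,\mathcal O_0)$ coming from rigid data, and the rank is $\dim\mathfrak z(\mathfrak l)$.

**Corollary 10** ([PT, Theorem 1]). *For $\mathfrak g$ classical, the following are equivalent:*

1. *$e$ lies in a unique sheet;*
2. *$\dim X=r(e)$;*
3. *$U(\mathfrak g,e)^{\rm ab}$ is a polynomial algebra in $r(e)$ variables.*

*Proof.* By (W3), (W4) and Lemma 3, we have $r(e)\le\dim\mathcal E\le\dim X$. So condition 2 says that $\mathcal O$ is tight, and it implies condition 3 by equation (1).

For induced $e$, the variety $\mathcal E$ has at least as many components as there are sheets through $e$ [P3, Theorem 1.2]. A rigid element lies in a unique sheet. Hence condition 3 implies condition 1.

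Assume condition 1. In type $A$ every orbit is tight, so let $\mathfrak g$ be orthogonal or symplectic. Fix $i$. Make Move 1 at $i$ as often as possible, followed by Move 2 at $i$ if $i\in\Delta$. Let $a_i$ be the number of moves made, so that $\sum_ia_i=s+|\Delta|$.

Refining in the remaining orthogonal or symplectic factor gives a rigid datum with at least $a_i$ factors $\mathfrak{gl}_i$. Here we count $\mathfrak{so}_2$ as $\mathfrak{gl}_1$. Since the sheet is unique, the Levi subalgebras obtained for different $i$ are conjugate. Thus a single Levi subalgebra has at least $a_i$ factors $\mathfrak{gl}_i$ for every $i$. By Lemma 5,
$$r(e)\ge s+|\Delta|\ge\dim X.\qquad∎$$

## References

- **[BB]** W. Borho, J.-L. Brylinski, *Differential operators on homogeneous spaces I*, Invent. Math. 69 (1982).
- **[BG]** J. Brown, S. M. Goodwin, *On the variety of 1-dimensional representations of finite W-algebras in low rank*, arXiv:1708.08609.
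- **[Bo]** W. Borho, *Über Schichten halbeinfacher Lie-Algebren*, Invent. Math. 65 (1981).
- **[CM]** D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.
- **[dG]** W. de Graaf, *Computations with nilpotent orbits in SLA*, arXiv:1301.1149.
- **[dGE]** W. de Graaf, A. Elashvili, *Induced nilpotent orbits of the simple Lie algebras of exceptional type*, Georgian Math. J. 16 (2009).
- **[Di]** J. Dixmier, *Enveloping Algebras*, Amer. Math. Soc., 1996.
- **[Dy]** E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952).
- **[Fu]** B. Fu, *On Q-factorial terminalizations of nilpotent orbits*, J. Math. Pures Appl. 93 (2010); arXiv:0809.5109.
- **[GRU]** S. M. Goodwin, G. Röhrle, G. Ubly, *On 1-dimensional representations of finite W-algebras associated to simple Lie algebras of exceptional type*, LMS J. Comput. Math. 13 (2010).
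- **[GTW1]** S. M. Goodwin, L. Topley, M. Westaway, *On induced completely prime primitive ideals in enveloping algebras of classical Lie algebras*, arXiv:2311.10603.
- **[GTW2]** S. M. Goodwin, L. Topley, M. Westaway, *Parabolic induction for modular finite W-algebras*, arXiv:2606.21280.
- **[Ke]** G. Kempken, *Induced conjugacy classes in classical Lie algebras*, Abh. Math. Sem. Univ. Hamburg 53 (1983).
- **[L1]** I. Losev, *Quantized symplectic actions and W-algebras*, J. Amer. Math. Soc. 23 (2010).
- **[L2]** I. Losev, *Finite-dimensional representations of W-algebras*, Duke Math. J. 159 (2011).
- **[L3]** I. Losev, *1-dimensional representations and parabolic induction for W-algebras*, Adv. Math. 226 (2011).
- **[LS]** G. Lusztig, N. Spaltenstein, *Induced unipotent classes*, J. London Math. Soc. 19 (1979).
- **[Ma]** D. Matvieievskyi, *On invariant 1-dimensional representations of a finite W-algebra*, arXiv:1810.11531.
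- **[Mo]** C. Mœglin, *Idéaux complètement premiers de l'algèbre enveloppante de $\mathfrak{gl}_n(\mathbb C)$*, J. Algebra 106 (1987).
- **[P1]** A. Premet, *Special transverse slices and their enveloping algebras*, with an appendix by S. Skryabin, Adv. Math. 170 (2002).
- **[P2]** A. Premet, *Enveloping algebras of Slodowy slices and the Joseph ideal*, J. Eur. Math. Soc. 9 (2007).
- **[P3]** A. Premet, *Commutative quotients of finite W-algebras*, Adv. Math. 225 (2010).
- **[PT]** A. Premet, L. Topley, *Derived subalgebras of centralisers and finite W-algebras*, Compos. Math. 150 (2014); arXiv:1301.4653.
- **[So]** E. Sommers, *A generalization of the Bala–Carter theorem for nilpotent orbits*, Internat. Math. Res. Notices (1998).
- **[To]** L. Topley, *One dimensional representations of finite W-algebras, Dirac reduction and the orbit method*, Invent. Math. 234 (2023); arXiv:2102.00903.
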